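\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[$\out(G)$ via the punctured plane]{Outer automorphisms of two-generator, one-relator groups with torsion via the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F28, secondary 20E05, 20F05}
\keywords{One-relator groups, outer automorphism groups, punctured torus}

\begin{abstract}
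We give a short proof of Logan's classification of the outer automorphism groups of two-generator, one-relator groups with torsion. The theory of splittings is replaced by an elementary observation about loops in the plane punctured at the integer lattice. The same picture realises all of the finite groups in the classification by a single construction.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F=F(a,b)$ is free of rank two, $R\in F$ is non-trivial and not a proper power, and $G=\langle a,b;R^n\rangle$ with $n>1$. The groups $G$ of this form are the \emph{two-generator, one-relator groups with torsion}.

The word $R$ is \emph{primitive} if it belongs to a basis of $F$. In that case $G\cong\Z\ast C_n$, which has infinitely many ends. If $R$ is not primitive then $G$ is one-ended \cite{FKS,Pride}.

\p{One-relator groups}
In 1977 Pride determined the generating pairs of the groups $G$, and so solved their isomorphism problem \cite{Pride}. His theorem shows that when $G$ is one-ended its automorphisms come from automorphisms of $F$. It leaves open which subgroups of $\out(F)\cong\GL_2(\Z)$ arise in this way, and which of their elements become inner in $G$. These questions were answered by Logan \cite{Logan}.

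\p{Main theorem}
The purpose of this paper is to give a simpler proof of Logan's theorem. Here $D_m$ is dihedral of order $2m$, and $[a,b]=aba^{-1}b^{-1}$.

\begin{thmletter}[Logan]\label{thm:main}
Let $G=\langle a,b;R^n\rangle$ with $n>1$.
\begin{enumerate}
\item\label{main:comm} For $G\cong\langle a,b;[a,b]^n\rangle$ we have $\out(G)\cong\GL_2(\Z)$.
\item\label{main:oneended} For every other one-ended $G$, the group $\out(G)$ is either
\begin{enumerate}
\item infinite, and isomorphic to one of $D_\infty\times C_2$, $D_\infty$, $\Z\times C_2$, $\Z$, or
\item finite, and isomorphic to a subgroup of $D_6$ or of $D_4$.
\end{enumerate}
\item\label{main:free} For $G$ infinitely ended we have $G\cong\Z\ast C_n$ and $\out(G)\cong D_n\rtimes\aut(C_n)$.
\end{enumerate}
For each $n>1$, every group allowed by {\rm(\ref{main:oneended})} occurs.
\end{thmletter}

The idea is as follows. When $G$ is one-ended, $\out(G)$ is the group $S(R)$ of matrices which preserve $R$ up to conjugacy and inversion. The only difficult case is when both exponent sums of $R$ vanish, and then $R$ traces out a loop in $\RR^2\setminus\Z^2$. Think of the lattice points as nails, and consider the minimal sets of nails which stop the loop from shrinking to a point or onto a single nail. These sets are canonical, and they all lie in any disc containing the loop. So $S(R)$ preserves a finite set of non-zero vectors, and the list in (\ref{main:oneended}) can be read off.

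Beyond basic topology and normal forms in free products, we use the fact about ends quoted above and the classical results of Nielsen, Magnus, Pride and Newman stated in Sections~\ref{sec:pairs} and~\ref{sec:iso}. Pride's theorem is the deepest of these, and it plays the same role here as in \cite{Logan}. No result of \cite{Logan} is assumed.

\p{Previous results}
The proof in \cite{Logan} uses Bogopolski's work on fixed subgroups \cite{Bogopolski} to show that $\out(G)$ is virtually cyclic. It then treats infinite $\out(G)$ by analysing the cyclic splittings of $G$, following Levitt \cite{Levitt} and Kapovich--Weidmann \cite{KW}. The finite groups are realised one at a time, and the proofs for three of them, and for part (\ref{main:free}), are not included there. From that paper we keep the identification of $\out(G)$ with a matrix group, the use of malnormality in establishing it, and three of the four words in Section~\ref{sec:infinite}. We have no need of splittings, fixed subgroups or the Newman--Gurevich Spelling Theorem.

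Two later approaches are close to ours. First, Gardam--Kielak--Logan \cite{GKL} decide whether $\out(G)$ is finite, virtually $\Z$ or $\GL_2(\Z)$, for $R$ in the derived subgroup, from the polytope which Friedl--Tillmann \cite{FT} attach to the loop traced by $R$. Their argument passes through JSJ decompositions. Our finite set of nails serves the same purpose as this polytope, but its invariance is immediate from its definition. Second, the stabilisers of conjugacy classes of $F$ are described by Guirardel--Levitt \cite[proof of Proposition~A.2]{GL}, and Khan gives a direct proof on the punctured torus \cite[Section~3]{Khan}. That proof uses hyperbolic geodesics, intersection numbers and a count of arc systems in the complement of a filling curve. Theorem~\ref{thm:vc} below is the part of this description which Theorem~\ref{thm:main} requires, and our proof of it needs only the retraction of the plane onto a disc.

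Removing nails from a loop is the theme of picture-hanging puzzles \cite{Demaine}, and the winding numbers used in Section~\ref{sec:finite} form the winding invariant studied by Barmak \cite{Barmak}.

\p{Overview of the paper}
In Section~\ref{sec:pairs} we define $S(R)$ and map it onto $\out(G)$. Section~\ref{sec:vc} contains the argument with nails. In Section~\ref{sec:iso} we show that $S(R)\cong\out(G)$. Sections~\ref{sec:infinite} and~\ref{sec:finite} list and realise the infinite and the finite possibilities respectively. In Section~\ref{sec:assembly} we deal with $\Z\ast C_n$ and deduce Theorem~\ref{thm:main}.

\section{Generating pairs and the stabiliser of the relator}
\label{sec:pairs}

In this section we recall three classical results and use them to obtain $\out(G)$ as a quotient of a group of matrices. We write $F'$ for the derived subgroup of $F$ and identify $F/F'$ with $\Z^2$, so that $a\mapsto(1,0)$ and $b\mapsto(0,1)$. The image of a word is its \emph{exponent vector}. Matrices act on column vectors.

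\begin{proposition}[Nielsen, {\cite[Proposition~I.4.5]{LS}}]\label{prop:nielsen}
The action on $F/F'$ gives an isomorphism $\out(F)\to\GL_2(\Z)$.
\end{proposition}

\begin{proposition}[Magnus, {\cite[Proposition~II.5.8]{LS}}]\label{prop:magnus}
If $U,V\in F$ have the same normal closure then $U$ is conjugate to $V^{\pm1}$.
\end{proposition}

\begin{proposition}[Pride, \cite{Pride}]\label{prop:pride}
If $R$ is not primitive then every generating pair of $G$ is the image of a basis of $F$.
\end{proposition}

By Proposition~\ref{prop:nielsen}, $\GL_2(\Z)$ acts on the conjugacy classes of $F$. Writing $[W]$ for the class of $W$, define
\[
S(R)=\{A\in\GL_2(\Z): A[R]=[R]\text{ or }A[R]=[R^{-1}]\}.
\]
Let $N$ be the kernel of the natural map $\pi\colon F\to G$. An automorphism of $F$ with matrix in $S(R)$ preserves $N$, and so induces an automorphism of $G$. This defines a homomorphism $\theta\colon S(R)\to\out(G)$.

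\begin{lemma}\label{lem:onto}
If $R$ is not primitive then $\theta$ is surjective.
\end{lemma}

\begin{proof}
Let $\phi\in\aut(G)$. Proposition~\ref{prop:pride}, applied to $(\phi(a),\phi(b))$, gives $\Phi\in\aut(F)$ with $\pi\Phi=\phi\pi$. Comparing kernels gives $\Phi(N)=N$, so $\Phi(R)^n$ is conjugate to $R^{\pm n}$ by Proposition~\ref{prop:magnus}. Roots in $F$ are unique, so the matrix of $\Phi$ lies in $S(R)$.
\end{proof}

\section{$S(R)$ is virtually cyclic}
\label{sec:vc}

In this section we prove Theorem~\ref{thm:vc}, which is the main step. Let $B\leq\GL_2(\Z)$ be the stabiliser of the line through $(0,1)$. It consists of the matrices of the automorphisms
\begin{equation}\label{eq:B}
a\mapsto a^{\epsilon}b^k,\quad b\mapsto b^{\eta}\qquad(\epsilon,\eta=\pm1,\ k\in\Z).
\end{equation}
We name four of these, and use the same names for their matrices:
\begin{align*}
\delta\colon a&\mapsto ab & \alpha\colon a&\mapsto a^{-1} & \beta\colon a&\mapsto a & \zeta\colon a&\mapsto a^{-1}\\
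b&\mapsto b & b&\mapsto b & b&\mapsto b^{-1} & b&\mapsto b^{-1}.
\end{align*}
As matrices, $\zeta=-I$ and $\alpha\delta\alpha=\beta\delta\beta=\delta^{-1}$. Hence $B=\langle\delta,\alpha\rangle\times\langle\zeta\rangle\cong D_\infty\times C_2$.

\begin{theorem}\label{thm:vc}
If $R$ is not conjugate to $[a,b]^{\pm1}$ then $S(R)$ is finite or is conjugate in $\GL_2(\Z)$ to a subgroup of $B$.
\end{theorem}

\p{The punctured plane}
Identify $F$ with the fundamental group of the punctured torus $T=(\RR^2\setminus\Z^2)/\Z^2$, where $a$ and $b$ are the images of the unit segments running right and up from $(\frac12,\frac12)$. The cover $\RR^2\setminus\Z^2\to T$ corresponds to $F'$. Thus a loop in $\RR^2\setminus\Z^2$ \emph{represents} a conjugacy class of $F$ lying in $F'$, and every such class is represented. Two loops represent the same class exactly when one is freely homotopic to a $\Z^2$-translate of the other. A small circle about a lattice point represents $[a,b]^{\pm1}$.

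Each $A\in\GL_2(\Z)$ acts linearly on $T$, and induces $A$ on $H_1(T)=\Z^2$. By Proposition~\ref{prop:nielsen}, its action on free homotopy classes of loops in $T$ is therefore its action on conjugacy classes of $F$. This proves the following lemma.

\begin{lemma}\label{lem:affine}
Let $R\in F'$ be represented by a loop $\gamma$ in $\RR^2\setminus\Z^2$. Then $A\in S(R)$ if and only if, for some $t\in\Z^2$, the map $g(x)=Ax+t$ takes $\gamma$ to a loop freely homotopic in $\RR^2\setminus\Z^2$ to $\gamma^{\pm1}$.\qed
\end{lemma}

Taking $\gamma$ to be a small circle about the origin, we see that
\begin{equation}\label{eq:comm}
S([a,b])=\GL_2(\Z).
\end{equation}
For the other relators we have the following.

\begin{lemma}\label{lem:nails}
If $R$ is not conjugate to $[a,b]^{\pm1}$ then $S(R)$ preserves a finite, non-empty set $V\subset\Z^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
If the exponent vector $v$ of $R$ is non-zero, take $V=\{v,-v\}$. Otherwise $R$ is represented by a loop $\gamma$ in $\RR^2\setminus\Z^2$. Say that a set $X\subseteq\Z^2$ \emph{holds} $\gamma$ if $\gamma$ is not freely homotopic in $\RR^2\setminus X$ to a constant loop or to a power of a small circle about a point of $X$. Fix a closed round disc $D$ which contains $\gamma$ and has no lattice point on its boundary. We make three observations.
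\begin{enumerate}
\item[(i)] \emph{$\Z^2$ holds $\gamma$.} Otherwise $R$ is conjugate to some $[a,b]^k$, and $k=\pm1$ because $R$ is neither trivial nor a proper power.
\item[(ii)] \emph{A set which holds $\gamma$ has at least two points.} Indeed, the plane is simply connected, and the fundamental group of the once-punctured plane is generated by a small circle.
\item[(iii)] \emph{If $X$ holds $\gamma$ then so does $X\cap D$.} The radial retraction $\RR^2\to D$ maps $\RR^2\setminus(X\cap D)$ into $D\setminus X$. It fixes $\gamma$ and the small circles about points of $X\cap D$. So it turns a homotopy showing that $X\cap D$ does not hold $\gamma$ into one showing that $X$ does not.
\end{enumerate}
Let $Y$ be the union of all the sets which hold $\gamma$ and are minimal under inclusion with this property. By (i) and (iii) the finite set $\Z^2\cap D$ holds $\gamma$, so minimal sets exist. By (iii) they all lie in $D$. Hence $Y$ is finite, and by (ii) it has at least two points.

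Let $A\in S(R)$, and let $g$ be as in Lemma~\ref{lem:affine}. A set $X$ holds $\gamma$ if and only if $g(X)$ holds $g(\gamma)$, that is, if and only if $g(X)$ holds $\gamma$. Therefore $g(Y)=Y$, and so $A$ preserves $V=\{x-y: x,y\in Y,\ x\neq y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Take $V$ as in Lemma~\ref{lem:nails}. If $V$ spans $\RR^2$ then $S(R)$ acts faithfully on $V$, and so is finite. Otherwise $S(R)$ preserves the rational line spanned by $V$, and some element of $\GL_2(\Z)$ moves this line to the line through $(0,1)$.
\end{proof}

\section{$\out(G)$ is isomorphic to $S(R)$}
\label{sec:iso}

In this section we show that $\theta$ is injective. We need one more classical fact. Its first assertion is a case of Magnus's Freiheitssatz \cite[Proposition~II.5.1]{LS}, and its second is a case of Newman's theorem that Magnus subgroups of one-relator groups with torsion are malnormal \cite{Newman}.

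\begin{proposition}[Magnus, Newman]\label{prop:newman}
Suppose that $R$ is cyclically reduced and involves $a$. Then $b$ has infinite order in $G$, and $g\langle b\rangle g^{-1}\cap\langle b\rangle=1$ for all $g\in G\setminus\langle b\rangle$.
\end{proposition}

\begin{theorem}\label{thm:iso}
If $R$ is not primitive then $\theta\colon S(R)\to\out(G)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:onto} it is enough to show that every $A\in\ker\theta$ is the identity. If $R\in F'$ then $G$ has abelianisation $\Z^2$, on which $\theta(A)$ acts as $A$. Inner automorphisms act trivially there, so $A=I$.

Suppose that $R\notin F'$. After changing the basis of $F$ and conjugating $R$, we may assume that $R$ is cyclically reduced with exponent vector $(0,m)$, $m\neq0$. As $R$ is neither primitive nor a proper power it involves $a$, so Proposition~\ref{prop:newman} applies. The matrix $A$ preserves $\{\pm(0,m)\}$, so it is the matrix of an automorphism (\ref{eq:B}). Since $\theta(A)$ is trivial, some $g\in G$ satisfies
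\[
gag^{-1}=a^{\epsilon}b^k,\qquad gbg^{-1}=b^{\eta}.
\]
The homomorphism $G\to\Z$ with $a\mapsto1$ and $b\mapsto0$ shows that $\epsilon=1$ and that $a\notin\langle b\rangle$. By Proposition~\ref{prop:newman}, the second equation gives $g=b^i$ for some $i$, and hence $\eta=1$. The first equation now reads $a^{-1}b^ia=b^{i+k}$, and Proposition~\ref{prop:newman} gives $i=i+k=0$. Thus $A=I$.
\end{proof}

\section{The infinite possibilities for $\out(G)$}
\label{sec:infinite}

In this section we list the infinite subgroups of $B$ up to isomorphism, and realise each as $S(R)$.

\begin{lemma}\label{lem:infinite}
An infinite subgroup $H$ of $B$ is isomorphic to $D_\infty\times C_2$, $D_\infty$, $\Z\times C_2$ or $\Z$.
\end{lemma}

\begin{proof}
The projection $\overline H$ of $H\leq D_\infty\times C_2$ to $D_\infty$ is infinite, so is isomorphic to $\Z$ or $D_\infty$. If $H$ contains the factor $C_2$ then $H=\overline H\times C_2$, and otherwise $H\cong\overline H$.
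\end{proof}

\begin{lemma}\label{lem:realinfinite}
Each group in Lemma~\ref{lem:infinite} is isomorphic to $S(R)$ for some non-primitive $R$.
\end{lemma}

\begin{proof}
For a sequence $e=(e_1,\ldots,e_{2r})$ of positive integers, put
\[
R_e=ab^{e_1}a^{-1}b^{e_2}\cdots ab^{e_{2r-1}}a^{-1}b^{e_{2r}}.
\]
These words are cyclically reduced, so $R_e$ and $R_f$ are conjugate exactly when $f$ is a cyclic shift of $e$ by an even number of places. The exponent vector of $R_e$ is $(0,\sum e_i)$ with $\sum e_i\geq2$, so $R_e$ is not primitive and $S(R_e)\leq B$. Also $\delta$ fixes $R_e$. Hence $S(R_e)$ is generated by $\delta$ and those of $\alpha,\beta,\zeta$ which it contains.

By the sign of the exponent sum of $b$, the matrix $\alpha$, $\beta$ or $\zeta$ lies in $S(R_e)$ exactly when $\alpha(R_e)$, $\beta(R_e)^{-1}$ or $\zeta(R_e)^{-1}$ respectively is conjugate to $R_e$. These three words are conjugate to the words $R_f$ with $f$ equal to
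\[
(e_2,\ldots,e_{2r},e_1),\qquad(e_{2r-1},\ldots,e_1,e_{2r}),\qquad(e_{2r},\ldots,e_1)
\]
respectively. In the table below we underline $f$ when it is an even shift of $e$.
\[
\begin{array}{c|ccc|l}
e&\alpha&\beta&\zeta&S(R_e)\\ \hline
(1,1)&\underline{(1,1)}&\underline{(1,1)}&\underline{(1,1)}&B\cong D_\infty\times C_2\\[2pt]
(1,2)&(2,1)&\underline{(1,2)}&(2,1)&\langle\delta,\beta\rangle\cong D_\infty\\[2pt]
(1,1,2,2)&(1,2,2,1)&(2,1,1,2)&\underline{(2,2,1,1)}&\langle\delta,\zeta\rangle\cong\Z\times C_2\\[2pt]
(1,2,3,4)&(2,3,4,1)&(3,2,1,4)&(4,3,2,1)&\langle\delta\rangle\cong\Z
\end{array}
\]
None of these four words $R_e$ is a proper power, as no $e$ is a repetition of a shorter sequence of even length.
\end{proof}

\section{The finite possibilities for $\out(G)$}
\label{sec:finite}

In this section we recall the finite subgroups of $\GL_2(\Z)$, and then realise all of them at once.

\begin{lemma}\label{lem:finite}
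Up to isomorphism, the finite subgroups of $\GL_2(\Z)$ are the subgroups of $D_4$ and of $D_6$.
\end{lemma}

\begin{proof}
A finite subgroup preserves an inner product on $\RR^2$, so it is cyclic or dihedral. Its rotations have integer trace, and hence order $1$, $2$, $3$, $4$ or $6$. So it embeds in $D_4$ or $D_6$. Conversely, $D_4$ and $D_6$ act faithfully on the square and hexagonal lattices.
\end{proof}

To realise a finite group we cut notches into the boundary of a lattice polygon, so as to destroy the unwanted symmetries.

\begin{lemma}\label{lem:realfinite}
Every finite subgroup $Q$ of $\GL_2(\Z)$ is equal to $S(R)$ for some non-primitive $R$.
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the $Q$-orbits of $(\pm3,0)$ and $(0,\pm3)$. This is a $Q$-invariant polygon with $P=-P$, and its vertices lie in $3\Z^2$. Let $p$ be a point one third of the way along a side of $P$, so that $p\in\Z^2$.

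Let $\gamma$ be the simple closed curve which follows $\partial P$ but makes a small detour around each lattice point of $\partial P$, leaving the points of the orbit $Qp$ outside and the others inside. For the detours we use arcs of circles of one small radius with respect to a $Q$-invariant inner product, so that the curve is $Q$-invariant. The set of lattice points which it encloses is
\[
X=(P\cap\Z^2)\setminus Qp.
\]
This set contains the vertices of $P$. The winding number of $\gamma$ is $\pm1$ about the points of $X$, and $0$ about all other lattice points.

Let $R\in F'$ be represented by $\gamma$. As $R\in F'$, it is not primitive. If $R=U^k$ with $k\geq1$ then $U\in F'$, because $F/F'$ is torsion-free, and so $k$ divides every winding number of $\gamma$ about a lattice point. Thus $R$ is not a proper power, and it is non-trivial because some winding number is non-zero. By Lemma~\ref{lem:affine}, $Q\leq S(R)$.

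Conversely, let $A\in S(R)$ and let $g(x)=Ax+t$ be as in Lemma~\ref{lem:affine}. Winding numbers are invariant under homotopy, so $g(X)=X$. Then $g$ preserves the convex hull $P$ of $X$ and fixes its centroid $0$, so $t=0$. Hence $A$ preserves $(P\cap\Z^2)\setminus X=Qp$, and so $q^{-1}A$ fixes $p$ for some $q\in Q$. Now $q^{-1}A$ preserves $P$, and hence the side containing $p$. As $p$ is not the midpoint of this side, $q^{-1}A$ fixes both of its ends. These are linearly independent, so $A=q$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}
\label{sec:assembly}

It remains to treat a primitive relator. Automorphisms of free products are well understood (see, for example, \cite{Gilbert}), but the case we need has a short direct proof.

\begin{proposition}\label{prop:primitive}
Let $G=\langle a,b;b^n\rangle\cong\Z\ast C_n$. Then
\[
\out(G)\cong\aut(\Z\times C_n)\cong D_n\rtimes\aut(C_n),
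\]
where $\aut(C_n)$ acts naturally on the rotations of $D_n$ and fixes a reflection.
\end{proposition}

\begin{proof}
The maps $\tau\colon(a,b)\mapsto(ab,b)$, $\iota\colon(a,b)\mapsto(a^{-1},b)$ and $\mu_k\colon(a,b)\mapsto(a,b^k)$, for $k\in(\Z/n)^\times$, are automorphisms of $G$. Hence so are the maps
\begin{equation}\label{eq:free}
a\mapsto a^{\epsilon}b^j,\quad b\mapsto b^k\qquad(\epsilon=\pm1,\ j\in\Z/n,\ k\in(\Z/n)^\times).
\end{equation}
Each automorphism of the abelianisation $\Z\times C_n$ is induced by exactly one of the maps (\ref{eq:free}). On the abelianisation, $\tau$ and $\iota$ generate $D_n$, while $\mu_k$ commutes with $\iota$ and conjugates $\tau$ to $\tau^k$. This gives the second isomorphism. For the first, it is enough to show that every $\phi\in\aut(G)$ has the form (\ref{eq:free}) up to an inner automorphism.

Elements of finite order are conjugate into $\langle b\rangle$ \cite[Theorem~IV.1.6]{LS}, so we may assume that $\phi(b)=b^k$ with $k\in(\Z/n)^\times$. Regard $a^{\pm1}$ and the non-trivial powers of $b$ as letters, and let $\ell(x)$ be the number of letters $a^{\pm1}$ in the reduced word for $x\in G$. Write $\phi(a)=b^iwb^j$, where $w$ begins and ends with letters $a^{\pm1}$. Then $w$ and $b$ generate $G$, so $w$ has infinite order.

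Write $w$ as a reduced word $ucu^{-1}$ with $u$ as long as possible. Then $c$ contains a letter $a^{\pm1}$, and its first and last letters are not mutually inverse. So for $r\neq0$ no letter $a^{\pm1}$ cancels in $w^r=uc^ru^{-1}$. Thus $w^r$ begins and ends with letters $a^{\pm1}$, and $\ell(w^r)\geq\ell(w)$. It follows that nothing cancels between the factors of an alternating product of non-trivial powers of $w$ and of $b$. Since $a$ is such a product, $\ell(w)\leq\ell(a)=1$. Hence $\phi(a)=b^ia^{\pm1}b^j$, and conjugating by a power of $b$ puts $\phi$ in the form (\ref{eq:free}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (\ref{main:comm}) follows from Theorem~\ref{thm:iso} and equation~(\ref{eq:comm}).

In part (\ref{main:oneended}), $R$ is not primitive and is not conjugate to $[a,b]^{\pm1}$. By Theorems~\ref{thm:iso} and~\ref{thm:vc}, $\out(G)$ is isomorphic to an infinite subgroup of $B$ or to a finite subgroup of $\GL_2(\Z)$. Now apply Lemmas~\ref{lem:infinite} and~\ref{lem:finite}.

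In part (\ref{main:free}), $R$ is primitive, and Proposition~\ref{prop:primitive} applies.

Finally, by Lemmas~\ref{lem:realinfinite}, \ref{lem:finite} and~\ref{lem:realfinite}, each group allowed by (\ref{main:oneended}) is isomorphic to $S(R)$ for some non-primitive $R$. For any $n>1$ the group $G=\langle a,b;R^n\rangle$ is then one-ended, and $\out(G)\cong S(R)$ by Theorem~\ref{thm:iso}. As $S(R)\not\cong\GL_2(\Z)$, part (\ref{main:comm}) shows that $G\not\cong\langle a,b;[a,b]^n\rangle$.
\end{proof}

\end{document}
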